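\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hypothesis}{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title[Stability without a priori bounds]{Stability Without A Priori Bounds for a Hyperbolic Inverse Problem on Complete Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the recovery of a smooth Riemannian manifold from local wave data, or from finitely many interior spectral data, is stable in the class of all Riemannian manifolds, provided that the geodesic convex hull of the observation set is the whole manifold. No bound is imposed on the curvature, diameter, volume or topology of the competing manifolds. Their data converge if and only if their waves converge throughout the interior, after transport by asymptotically measure preserving maps. The hypothesis holds for exterior measurements of every non-trapping manifold with strictly convex boundary, and for suitable unions of arbitrarily small balls in every closed manifold. Under the same hypothesis a smooth metric on a closed manifold is determined among all bounded measurable metrics. Unique continuation is used on the smooth manifold only. On the competitors it is replaced by positivity of the heat flow and Titchmarsh's convolution theorem.
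\end{abstract}

\maketitle

\section{Introduction}

In this paper we study whether a medium that nearly reproduces the wave data of a smooth Riemannian manifold must itself be close to that manifold. Exact data are well understood: Saksala and Shedlock \cite{SS} proved that a local source-to-solution map determines a complete manifold and the symmetric lower order terms of its wave operator. Measured data are never exact, however, and the known stability theorems are conditional. They compare media that obey prescribed bounds, for instance on curvature and injectivity radius. Such bounds concern the region that cannot be observed, and they are the reason for the penalty terms in reconstruction algorithms.

We show that these bounds can be removed when the observation set has full convex hull. Only the true manifold is assumed to be smooth. The competitors may oscillate, collapse, or grow any number of handles. Limits of such sequences can be nonlocal \cite{CS} and need not have any unique continuation property, so the Boundary Control method (BC-method) cannot be run on them. They do retain the maximum principle, and this turns out to be enough.

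\subsection{Problem Setting and the Main Results}

All functions are real valued. Let $(N,g)$ be a complete, connected, smooth Riemannian manifold of dimension $n\ge2$. Fix $E\ge0$ and a smooth function $V\ge -E$, and let $L$ be the self-adjoint realization of $-\Delta_g+V$ in $L^2(N)$. Let $\cX\subset N$ be open and nonempty. For $F\in C_0^\infty((0,\infty)\times\cX)$ let $u^F$ solve
\begin{equation}\label{eq:wave}
(\partial_t^2+L)u^F=F,\qquad u^F(0)=\partial_tu^F(0)=0 .
\end{equation}
The local source-to-solution map is $\Lambda F=u^F|_{(0,T)\times\cX}$. We take $T=\infty$, or any $T>2\diam N$ if $N$ is closed.

An open set $\Omega\subset N$ is called \emph{convex} if it contains every minimizing geodesic segment whose endpoints lie in $\Omega$.

\begin{hypothesis}\label{hyp}
The only convex open set that contains $\cX$ is $N$.
\end{hypothesis}

By Proposition \ref{prop:examples} this holds in the following two situations.
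\begin{itemize}
\item The set $N\setminus\cX$ lies inside a compact domain that has strictly convex boundary and no closed geodesics. Non-trapping domains are included, and conjugate points are allowed.
\item The manifold $N$ is closed, with any metric, and $\cX$ is an arbitrarily small neighborhood of a sufficiently dense finite set.
\end{itemize}
On the round sphere two small antipodal balls suffice.

The competitors are taken from the following class.

\begin{defn}
A \emph{positive medium} consists of a $\sigma$-finite measure space $(Z,\mu)$ that contains $(\cX,dV_g)$ as a measurable subspace, and a self-adjoint operator $\tilde L\ge-E$ in $L^2(Z,\mu)$ such that $e^{-t\tilde L}$ preserves nonnegative functions for all $t>0$.
\end{defn}

Every complete Riemannian manifold that contains $(\cX,g)$ as an open set is a positive medium, with $\tilde L=-\Delta_{\tilde g}$. For it the bound $\tilde L\ge -E$ is automatic. The class also contains Schr\"odinger operators with that lower bound, operators with measurable or degenerate coefficients, networks attached to $\cX$, and generators of symmetric jump processes. Waves and the source-to-solution map of a positive medium are defined by \eqref{eq:wave} and the spectral theorem.

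Given a measurable map $\pi\colon Z\to N$ and $0\le\kappa\in L^2(Z)$, we transport a function $u\in C_c(N)$ to $Z$ by
\[
Ju=\kappa\cdot(u\circ\pi).
\]
Our main theorem identifies exactly what convergence of the data means.

\begin{thm}\label{thm:main}
Assume Hypothesis \ref{hyp}. Let $(Z_\nu,\mu_\nu,L_\nu)$, $\nu\in\mathbb N$, be any sequence of positive media, with waves $u_\nu^F$ and source-to-solution maps $\Lambda_\nu$. The following are equivalent.
\begin{enumerate}
\item[(a)] $(\Lambda_\nu F,G)\to(\Lambda F,G)$ for all $F,G\in C_0^\infty((0,T)\times\cX)$.
\item[(b)] There are maps $\pi_\nu\colon Z_\nu\to N$ and weights $\kappa_\nu\ge0$ such that, in the norm of $L^2(Z_\nu)$,
\begin{align}
\|J_\nu u\|&\to\|u\|_{L^2(N)} &&\text{for all } u\in C_c(N),\label{eq:b1}\\
\|J_\nu f-f\|&\to0 &&\text{for all } f\in C_0^\infty(\cX),\label{eq:b2}\\
\|u_\nu^F(t)-J_\nu u^F(t)\|&\to0 &&\text{for all } F\in C_0^\infty((0,\infty)\times\cX),\ t>0.\label{eq:b3}
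\end{align}
\end{enumerate}
If $L$ and all $L_\nu$ are Laplacians of closed manifolds, then $\kappa_\nu$ can be chosen to be the indicator function of a set $Z_\nu'\subset Z_\nu$.
\end{thm}

Condition \eqref{eq:b1} says that $\pi_\nu$ pushes $\kappa_\nu^2\mu_\nu$ forward to measures that converge to $dV_g$. In the last case of the theorem, $Z_\nu$ thus splits into a part that the waves do not reach and a part $Z'_\nu$ that collapses onto $N$, together with its volume and all its waves. The maps $\pi_\nu$ cannot be expected to be nearly injective, since the data do not change if $N\setminus\cX$ is replaced by two copies with half the measure each.

For Gel'fand's interior spectral problem there is no invisible part. Let $\lambda_0\le\lambda_1\le\cdots$ and $\varphi_0,\varphi_1,\dots$ be the eigenvalues and a fixed orthonormal eigenbasis of $-\Delta_g$.

\begin{thm}\label{thm:spectral}
Let $N$ be closed and assume Hypothesis \ref{hyp}. For every $\eps>0$ there is $\delta>0$ with the following property. Let $(\tilde N,\tilde g)$ be any closed connected Riemannian manifold that contains $(\cX,g)$ as an open set. Suppose that its eigenvalues and some orthonormal eigenbasis satisfy
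\[
|\tilde\lambda_j-\lambda_j|+\|\tilde\varphi_j-\varphi_j\|_{L^2(\cX)}\le\delta\qquad\text{for } j\le1/\delta .
\]
Then there is a measurable map $\pi\colon\tilde N\to N$, equal to the identity on $\cX$, such that
\[
\|\tilde\varphi_j-\varphi_j\circ\pi\|_{L^2(\tilde N)}\le\eps\qquad\text{for } j\le1/\eps .
\]
\end{thm}

The number $\delta$ does not depend on $(\tilde N,\tilde g)$. For exact data we obtain a uniqueness theorem in a class where unique continuation fails \cite{Mi}.

\begin{thm}\label{thm:rough}
Let $N$ be closed, let $V=0$, and assume Hypothesis \ref{hyp}. Let $\tilde N$ be a closed connected smooth manifold that contains $\cX$ as an open set. Let $\tilde g$ be a bounded, measurable, uniformly positive definite metric on $\tilde N$ with $\tilde g=g$ on $\cX$. If $g$ and $\tilde g$ have the same source-to-solution map, then there is a bi-Lipschitz homeomorphism $\pi\colon\tilde N\to N$, equal to the identity on $\cX$, such that $\tilde g=\pi^*g$ almost everywhere.
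\end{thm}

\begin{rem}
The results have three limitations. The proof uses compactness and gives no formula for $\delta$. Magnetic potentials, which are allowed in \cite{SS}, destroy positivity and are not treated. Finally, Theorem \ref{thm:main} is false without Hypothesis \ref{hyp}, even for a half-space in $\R^n$ (Proposition \ref{prop:counter}). We do not know whether the hypothesis is needed when $N$ is closed.
\end{rem}

\subsection{Previous Literature}

The BC-method is due to Belishev \cite{Be} and Belishev--Kurylev \cite{BK}, and it rests on Tataru's unique continuation theorem \cite{Ta}. Uniqueness for the local source-to-solution map of a complete manifold was proved in \cite{HLOS}, and with lower order terms in \cite{SS}. In these works $\cX$ is arbitrary, and unique continuation is applied to both media.

Anderson, Katsuda, Kurylev, Lassas and Taylor \cite{AKKLT} obtained stability by compactness in classes of bounded geometry. Explicit moduli of double logarithmic type were found by Bosi, Kurylev and Lassas \cite{BKL}, whose data are of the kind used in Theorem \ref{thm:spectral}, and by Burago, Ivanov, Lassas and Lu \cite{BILL}. See \cite{FO} for potentials and \cite{SU} for H\"older stability near generic simple metrics. The a priori assumptions have been relaxed to allow collapse with bounded curvature \cite{KLY}, and Honda and Lu \cite{HL} recently treated Ricci curvature bounds and nonsmooth limit spaces. To our knowledge, all earlier stability results for this problem in dimensions $n\ge2$ restrict both media to a precompact class. In return, many of them allow any observation set and give Gromov--Hausdorff closeness.

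In dimension one an unconditional theorem is classical: Krein's correspondence between strings and their Weyl functions is a homeomorphism \cite{Ka}. Theorem \ref{thm:main} is a multidimensional counterpart at smooth limits. For the planar Calder\'on problem, convergence of the data is related to $G$-convergence in \cite{AC,FKR}. The convergence in (b) is a form of the spectral convergence of Kuwae and Shioya \cite{KS}, with identifications induced by maps.

Two further ideas are in the background of the proof. Arendt, Biegert and ter Elst \cite{ABE} showed that an order isomorphism which intertwines two heat semigroups comes from an isometry. There the order is assumed to be preserved everywhere, whereas we know this only on $\cX$ and have to propagate it. Lemma \ref{lem:key} is related to the equivalence of Gaussian bounds and finite speed of propagation \cite{Sik}, and to Varadhan's formula for local Dirichlet forms \cite{HR}.

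\subsection{Outline of the proof of Theorem \ref{thm:main}}

Section \ref{sec:prelim} collects the tools and verifies Hypothesis \ref{hyp} in the two situations above.

A positive medium with the same data as $N$ defines an isometry $W\colon L^2(N)\to L^2(Z)$ that sends waves to waves. In Section \ref{sec:pos} we prove that $W$ preserves nonnegative functions. Consider two waves sent from the two ends of a minimizing geodesic. Until they meet they have disjoint supports, so their images under $W$ are orthogonal. Positivity of the resolvent rules out cancellation, and the images have disjoint supports too (Lemma \ref{lem:key}). Varying the geodesic, we find that $W$ is local near each of its interior points, and then that it is positive there. Hence the set on which $W$ is positive is convex (Theorem \ref{thm:convex}).

In Section \ref{sec:geo} we apply this to an ultraproduct of the spaces $L^2(Z_\nu)$, which exists without any compactness assumption. The maps $\pi_\nu$ are then read off from the images of indicator functions.

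\section{Preliminary Material}\label{sec:prelim}

For a Borel set $A\subset N$ we regard $L^2(A)$ as a subspace of $L^2(N)$, and write $L^2_+(A)$ for its nonnegative elements. We put $A_r=\{x:\dist(x,A)<r\}$.

\subsection{Waves on the Smooth Manifold}

Let $s_t(\lambda)=\sin(t\sqrt\lambda)/\sqrt\lambda$ and $c_t(\lambda)=\cos(t\sqrt\lambda)$. For $\lambda\ge-E$ we have $|c_t(\lambda)|\le e^{|t|\sqrt E}$ and $|s_t(\lambda)|\le|t|e^{|t|\sqrt E}$. With $S(t)=s_t(L)$,
\[
u^F(t)=\int_0^tS(t-s)F(s)\,ds,\qquad R(\tau):=(L+\tau^2)^{-1}=\int_0^\infty e^{-\tau t}S(t)\,dt\quad(\tau>\sqrt E).
\]
The operator $R(\tau)$ preserves nonnegative functions, and $u^F(t)\in C_0^\infty(N)$. The next lemma states finite speed of propagation and approximate controllability; see \cite[Sections 2.4 and 2.5]{SS}.

\begin{lem}\label{lem:control}
Let $U\subset N$ be open and bounded and let $r>0$. The closed linear span of the functions $S(t)f$, with $f\in L^2(U)$ and $0<t<r$, is $L^2(U_r)$.
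\end{lem}

\subsection{Two Facts on the Half-Line}

The first fact is standard; see \cite[Appendix 2]{Sim}.

\begin{lem}\label{lem:laplace}
Suppose that $e^{-ct}h(t)\in L^1(0,\infty)$ for some $c$, and that $\int_0^\infty e^{-\tau t}h(t)\,dt=O(e^{-\tau r})$ as $\tau\to+\infty$. Then $h=0$ almost everywhere on $(0,r)$.
\end{lem}

\begin{proof}
The entire function $\int_0^re^{\tau(r-t)}h(t)\,dt$ has exponential type. It is bounded on the left half-plane and on the positive real axis. By the Phragm\'en--Lindel\"of principle it is bounded, hence constant, and it tends to zero as $\tau\to-\infty$.
\end{proof}

\begin{thm}[Titchmarsh \cite{Ti}]\label{thm:titch}
Let $h_1,h_2$ be locally integrable on $[0,\infty)$. If $h_1*h_2=0$ almost everywhere on $(0,r+r')$, then $h_1=0$ almost everywhere on $(0,r)$, or $h_2=0$ almost everywhere on $(0,r')$.
\end{thm}

\subsection{Sets with Full Convex Hull}

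\begin{prop}\label{prop:examples}
Hypothesis \ref{hyp} holds in each of the following cases.
\begin{enumerate}
\item $N\setminus\cX$ is contained in the interior of a compact connected domain $M\subset N$ that has smooth strictly convex boundary and contains no closed geodesic.
\item $N$ is closed and $\cX$ meets every ball of radius $\eta$, where $\eta>0$ depends only on $(N,g)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Omega\supset\cX$ be open and convex.

(1) Put $D=\Omega\cap M$. There is $\rho>0$ such that two points of $M$ at distance less than $\rho$ are joined by a unique minimizing geodesic, which lies in $M$. If the points are in $D$, so is the geodesic. Hence Birkhoff's curve shortening process, and the homotopy associated with it, keep loops of $D$ in $D$.

We now follow the argument of Lyusternik and Fet \cite[Appendix]{Kl}. View a map $S^k\to D$, $k\ge1$, as a family of loops that is parametrized by a $(k-1)$-disc and consists of constant loops over its boundary. Since $M$ is compact and has no closed geodesic, finitely many shortening steps make all these loops shorter than $\rho$. They then contract in $D$ to their base points. The map is therefore homotopic to one that factors through the disc. Thus every component of $D$ is weakly contractible, and $H_{n-1}(D;\mathbb Z_2)=0$.

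If there were a point $p\notin\Omega$, then $\partial M\subset D\subset M\setminus\{p\}$. This is impossible, because $\partial M$ is not null-homologous mod $2$ in $M\setminus\{p\}$.

(2) Let $x\in N$. Take a regular simplex in $T_xN$ with center $0$ and circumradius $\rho$, and choose points of $\cX$ within distance $\eta$ of the images of its vertices under $\exp_x$. Iterated geodesic coning over these points gives a continuous map $\sigma$ from the standard $n$-simplex into $\Omega$. If $\rho$ and $\eta/\rho$ are small, then $\rho^{-1}\exp_x^{-1}\circ\,\sigma$ is uniformly close to an affine parametrization of a regular simplex of circumradius one. By degree theory it takes the value $0$, so $x\in\Omega$. The required smallness is uniform in $x$.
\end{proof}

\section{Recovery of Positivity}\label{sec:pos}

Throughout this section $(Z,\mu)$ is an arbitrary measure space and $W\colon L^2(N)\to L^2(Z,\mu)$ is a linear isometry, not necessarily onto. We set
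\[
\cP=\{u\in L^2(N):Wu\ge0\}
\]
and assume that
\begin{equation}\label{eq:cone}
R(\tau)\cP\subset\cP\qquad\text{for all }\tau>\sqrt E .
\end{equation}
Let $\Omega$ be the union of all open sets $U$ with $L^2_+(U)\subset\cP$. Since $\cP$ is a closed convex cone, $L^2_+(\Omega)\subset\cP$. The main result of the section is the following.

\begin{thm}\label{thm:convex}
The set $\Omega$ is convex.
\end{thm}

In Subsection \ref{sub:sep} we show that $W$ preserves certain disjoint supports. In Subsection \ref{sub:sign} we use this to prove the theorem.

\subsection{Separation of Points}\label{sub:sep}

\begin{lem}\label{lem:key}
Let $U,U'\subset\Omega$ be open and bounded, and let $r,r'>0$ satisfy $r+r'<\dist(U,U')$. Then $(Wu)(Wv)=0$ almost everywhere for all $u\in L^2(U_r)$ and $v\in L^2(U'_{r'})$.
\end{lem}

\begin{proof}
Fix $f\in L^2_+(U)$ and $f'\in L^2_+(U')$, and put
\[
a(t)=WS(t)f,\qquad b(t)=WS(t)f' .
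\]
These are continuous curves in $L^2(Z)$, so they live on a $\sigma$-finite part of $Z$. For $c>\sqrt E$ we may represent $e^{-ct}a$ and $e^{-ct}b$ by functions in $L^2((0,\infty)\times Z)$. For almost every $\zeta\in Z$, the Laplace transforms $\hat a(\tau,\zeta)$ and $\hat b(\tau,\zeta)$ in $t$ then converge absolutely and are continuous for $\tau>c$.

For fixed $\tau$ these transforms represent $WR(\tau)f$ and $WR(\tau)f'$, which are nonnegative by \eqref{eq:cone}. Using rational $\tau$ and continuity, we see that for almost every $\zeta$ both are nonnegative for all $\tau>c$.

Let $D=\dist(U,U')$. Since $W$ is an isometry,
\[
\int_Z\hat a(\tau,\zeta)\,\hat b(\tau,\zeta)\,d\mu(\zeta)
=\int_0^\infty\!\!\int_0^\infty e^{-\tau(t+s)}\,(S(t)f,S(s)f')\,dt\,ds=O(e^{-\tau D}),
\]
because the inner product vanishes for $t+s<D$. The integrand on the left is nonnegative and $r+r'<D$. Tonelli's theorem therefore gives, for almost every $\zeta$,
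\[
\int_{c+1}^\infty e^{\tau(r+r')}\,\hat a(\tau,\zeta)\,\hat b(\tau,\zeta)\,d\tau<\infty .
\]
Fix such a point $\zeta$ and let $h=a(\cdot,\zeta)*b(\cdot,\zeta)$. Then
\[
\int_0^\infty e^{-\tau t}\,\frac{1-e^{-t}}{t}\,h(t)\,dt=\int_\tau^{\tau+1}\hat a(\sigma,\zeta)\,\hat b(\sigma,\zeta)\,d\sigma=O(e^{-\tau(r+r')}).
\]
By Lemma \ref{lem:laplace}, $h$ vanishes on $(0,r+r')$. By Theorem \ref{thm:titch}, either $a(\cdot,\zeta)$ vanishes on $(0,r)$ or $b(\cdot,\zeta)$ vanishes on $(0,r')$.

Consequently $a(t)b(s)=0$ in $L^1(Z)$ for almost all $(t,s)\in(0,r)\times(0,r')$, and by continuity for all of them. The map $(u,v)\mapsto(Wu)(Wv)$ is bilinear and continuous with values in $L^1(Z)$. The claim now follows from Lemma \ref{lem:control}.
\end{proof}

\begin{defn}
Points $x,y\in N$ are \emph{separated} if they have neighborhoods $O_x$ and $O_y$ such that $(Wu)(Wv)=0$ for all $u\in L^2(O_x)$ and $v\in L^2(O_y)$.
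\end{defn}

The separated pairs form a symmetric open subset of $N\times N$.

\begin{lem}\label{lem:sep}
\begin{enumerate}
\item If $z,z'\in\Omega$ and $d(z,y)+d(x,z')<d(z,z')$, then $x$ and $y$ are separated.
\item If $A,A'$ are Borel sets and every pair in $A\times A'$ is separated, then $(Wu)(Wv)=0$ for all $u\in L^2(A)$ and $v\in L^2(A')$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply Lemma \ref{lem:key} with $U=B(z,\eta)$, $U'=B(z',\eta)$, $r=d(z,y)+\eta$ and $r'=d(x,z')+\eta$, where $\eta$ is small.

For (2), assume first that $A$ and $A'$ are compact. Cut them into finitely many Borel pieces, so small that each product of two pieces lies in one of the sets $O_x\times O_y$, and use bilinearity. The general case follows by inner regularity of $dV_g$.
\end{proof}

\subsection{Propagation Along a Geodesic}\label{sub:sign}

Let $\gamma$ be a unit speed minimizing geodesic segment with endpoints in $\Omega$, and let $x_0=\gamma(0)$ be an interior point. Since $\Omega$ is open, we can choose $a,b>0$ such that $\gamma(-a)$ and $\gamma(b)$ are interior points of the segment and lie in $\Omega$. We also choose $a_1\in(0,a)$ with $z_1:=\gamma(-a_1)\in\Omega$.

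\begin{lem}\label{lem:ball}
For small $\eta>0$, every $x\in B(x_0,\eta)$ is separated from every $y\in B(z_1,a_1+3\eta)$ with $y\ne x$.
\end{lem}

\begin{proof}
We first treat points $y$ near $x_0$. The cut time is continuous on the unit sphere bundle. Hence $(x_0,\dot\gamma(0))$ has a neighborhood $\mathcal V$ such that, for $(x,\xi)\in\mathcal V$, the points
\[
z=\exp_x(-a\xi),\qquad z'=\exp_x(b\xi)
\]
lie in $\Omega$ and satisfy $d(z,z')=a+b$. The point $x$ is not in the cut locus of $z$ or $z'$. After shrinking $\mathcal V$ we therefore have, uniformly for small $v\in T_xN$ and $y=\exp_xv$,
\[
d(z,y)=a+\langle\xi,v\rangle+O(|v|^2),\qquad d(z',y)=b-\langle\xi,v\rangle+O(|v|^2).
\]
For $x$ near $x_0$, the directions $\xi$ with $(x,\xi)\in\mathcal V$ contain a spherical cap of fixed size. So there is $c>0$ such that for each $v$ one of them satisfies $|\langle\xi,v\rangle|\ge c|v|$. For this $\xi$ and small $v\neq0$, either $d(z,y)<a$ or $d(z',y)<b$. In both cases Lemma \ref{lem:sep}(1) separates $x$ from $y$. Thus any two distinct points of some open neighborhood $O$ of $x_0$ are separated.

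Next let $y\in\overline{B(z_1,a_1)}\setminus O$, and put $z=\gamma(-a)$. Then
\[
d(z,y)\le(a-a_1)+d(z_1,y)\le a .
\]
If $d(z,y)=a$, the broken geodesic from $z$ through $z_1$ to $y$ is minimizing. It then coincides with $\gamma$, which forces $y=x_0\in O$. Hence $d(z,y)<a$, and Lemma \ref{lem:sep}(1), with $z'=\gamma(b)$, separates $y$ from $x_0$. Since closed balls are compact and separation is an open condition, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
We must show that $x_0\in\Omega$. Take $\eta$ as in Lemma \ref{lem:ball}, so small that $U:=B(z_1,\eta)\subset\Omega$. It suffices to prove that $W1_A\ge0$ for every Borel set $A\subset B(x_0,\eta)$. Put
\[
w=\max(-W1_A,0)\in L^2(Z),\qquad \psi=W^*w\in L^2(N).
\]

If $v\in L^2(B(z_1,a_1+3\eta)\setminus A)$, then $(Wv)(W1_A)=0$ by Lemmas \ref{lem:ball} and \ref{lem:sep}(2). Hence $(\psi,v)=(w,Wv)=0$. If $A'\subset A$ is a Borel set, the same lemmas show that $W1_{A'}$ and $W1_{A\setminus A'}$ have disjoint supports. So at almost every point $W1_{A'}$ equals either $0$ or $W1_A$, and
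\[
\int_{A'}\psi\,dV_g=(w,W1_{A'})\le0 .
\]
It follows that $\psi=\psi_1-\psi_0$, where $\psi_0\in L^2_+(A)$ and $\psi_1$ vanishes on $B(z_1,a_1+3\eta)$.

Let $f\in L^2_+(U)$ and $r=a_1+2\eta$. Then $A\subset U_r$, and $\psi_1$ vanishes on $U_r$. By \eqref{eq:cone} we have $(R(\tau)f,\psi)=(WR(\tau)f,w)\ge0$. Therefore
\[
0\le(R(\tau)f,\psi_0)\le(R(\tau)f,\psi_1)=\int_r^\infty e^{-\tau t}(S(t)f,\psi_1)\,dt=O(e^{-\tau r}).
\]
Lemma \ref{lem:laplace} gives $(S(t)f,\psi_0)=0$ for $0<t<r$, and Lemma \ref{lem:control} gives $\psi_0=0$. Finally,
\[
\|w\|^2=-(w,W1_A)=-\int_A\psi\,dV_g=0 .
\]
Thus $W1_A\ge0$.
\end{proof}

\section{Recovery of the Geometry}\label{sec:geo}

In Subsection \ref{sub:red} we reduce a sequence of media to a single isometry $W$, and in Subsection \ref{sub:maps} we turn a positive isometry into maps. Subsection \ref{sub:proofs} contains the proofs of the main theorems. Subsection \ref{sub:counter} shows that Hypothesis \ref{hyp} cannot be omitted.

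\subsection{Reduction to One Isometry}\label{sub:red}

Let $\omega$ be a free ultrafilter on $\mathbb N$. Let $\cH_\omega$ be the space of bounded sequences $v_\nu\in L^2(Z_\nu)$, modulo those with $\lim_\omega\|v_\nu\|=0$. We write $[v_\nu]$ for the class of a sequence. This is a Hilbert space, and it is a Banach lattice under the termwise lattice operations. Disjoint elements are orthogonal.

A Banach lattice in which $\|v+v'\|^2=\|v\|^2+\|v'\|^2$ for all disjoint $v,v'$ is isometrically lattice isomorphic to $L^2(Z,\mu)$ for some measure space \cite[Theorem 1.b.2]{LT}. So Section \ref{sec:pos} applies to isometries into $\cH_\omega$. This use of ultraproducts goes back to \cite{DK}.

For a bounded continuous function $\phi$ on $[-E,\infty)$ we define $\phi(L_\omega)[v_\nu]=[\phi(L_\nu)v_\nu]$. We call an isometry $W\colon L^2(N)\to\cH_\omega$ an \emph{intertwiner} if
\begin{equation}\label{eq:inter}
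W\phi(L)=\phi(L_\omega)W\ \text{ for all such }\phi,\qquad Wf=[f]\ \text{ for all } f\in L^2(\cX).
\end{equation}

\begin{lem}\label{lem:positive}
Under Hypothesis \ref{hyp}, every intertwiner preserves nonnegative functions. It maps disjoint nonnegative functions to disjoint elements.
\end{lem}

\begin{proof}
The operators $(L_\nu+\tau^2)^{-1}=\int_0^\infty e^{-\tau^2t}e^{-tL_\nu}\,dt$ preserve nonnegative functions. So \eqref{eq:inter} implies \eqref{eq:cone} and $\cX\subset\Omega$. By Theorem \ref{thm:convex}, $\Omega=N$. The second claim holds because orthogonal nonnegative functions are disjoint.
\end{proof}

\begin{prop}\label{prop:W}
If condition (a) of Theorem \ref{thm:main} holds, then an intertwiner exists for every $\omega$. It satisfies $Wu^F(t)=[u^F_\nu(t)]$ for all $F\in C_0^\infty((0,\infty)\times\cX)$ and $t>0$.
\end{prop}

\begin{proof}
For $f,h\in C_0^\infty(\cX)$ let $m_\nu(t)=(s_t(L_\nu)f,h)$ and $m(t)=(S(t)f,h)$. These functions are odd and locally Lipschitz, uniformly in $\nu$. Apply (a) to $F=\alpha(t)f(x)$ and $G=\beta(t)h(x)$, with $\alpha$ and $\beta$ concentrated near two given times. This shows that $m_\nu\to m$ locally uniformly on $(-T,T)$.

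The formula $s_ts_{t'}=\frac12\int_{t-t'}^{t+t'}s_r\,dr$, which is the Blagovestchenskii identity in this setting, now gives
\[
(s_t(L_\nu)f,s_{t'}(L_\nu)h)\to(S(t)f,S(t')h),\qquad |t|,|t'|<T/2 .
\]
By Lemma \ref{lem:control} and the choice of $T$, the rule
\[
WS(t)f=[s_t(L_\nu)f],\qquad |t|<T/2,\quad f\in C_0^\infty(\cX),
\]
extends to an isometry on $L^2(N)$.

If $T$ is finite, the vectors $S(t)f$ with $|t|<T/2-\eta$ still span a dense subspace when $\eta$ is small. Since $2c_rs_t=s_{t+r}+s_{t-r}$, the first relation in \eqref{eq:inter} holds for $\phi=c_r$ with $r$ small. The functions $\phi$ for which it holds form a uniformly closed algebra. This algebra contains $c_0=1$, and the functions $c_r$ with $r$ small separate the points of $[-E,\infty)$. By the Stone--Weierstrass theorem and truncation, every bounded continuous $\phi$ is a locally uniform limit of a bounded sequence in the algebra. The spectral measure of $s_t(L_\nu)f$ gives mass at most $\|f\|^2/\lambda$ to $[\lambda,\infty)$, uniformly in $\nu$. We may therefore pass to the limit on the vectors $S(t)f$, and the relation holds for every $\phi$.

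The convergence $m_\nu\to m$ also shows that $W^*[h]=h$ for $h\in C_0^\infty(\cX)$. As $\|[h]\|=\|h\|$, this forces $Wh=[h]$. The second relation in \eqref{eq:inter} follows by density.

For $F=\alpha(t)f(x)$, the wave $u^F(t)$ has the form $\phi(L)f$, so the last claim follows from \eqref{eq:inter}. Linearity and density give it for general $F$.
\end{proof}

\subsection{Construction of the Maps}\label{sub:maps}

\begin{lem}\label{lem:lift}
Assume Hypothesis \ref{hyp}, and suppose that an intertwiner $W_\omega$ is given for every $\omega$. For $k\in\mathbb N$ let $u_k\in C_c(N)$, and let $(v_{k,\nu})_\nu$ be a bounded sequence with $W_\omega u_k=[v_{k,\nu}]$ for every $\omega$. Then there are $\pi_\nu$ and $\kappa_\nu$ such that \eqref{eq:b1} holds and $\|J_\nu u_k-v_{k,\nu}\|\to0$ for every $k$.
\end{lem}

\begin{proof}
Choose a sequence $w_k\in C_c(N)$ such that each $u\in C_c(N)$ is a uniform limit of terms $w_k$ supported in a fixed compact set. We also require that on each compact set some $w_k$ is identically one. Let $e_m(\nu)$ be the infimum, over all pairs $(\pi,\kappa)$ on $Z_\nu$, of
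\[
\max_{k\le m}\Big(\|Ju_k-v_{k,\nu}\|+\big|\,\|Jw_k\|-\|w_k\|\,\big|\Big).
\]

Fix $m$ and $\omega$. Take a compact set that contains the supports of $u_k$ and $w_k$ for $k\le m$. Divide it into Borel sets $A_1,\dots,A_l$ of small diameter, and pick $x_i\in A_i$. By Lemma \ref{lem:positive}, the elements $W_\omega1_{A_i}=[h_{i,\nu}]$ are nonnegative and pairwise disjoint. We may take $h_{i,\nu}\ge0$. Replacing $h_{i,\nu}$ by $(h_{i,\nu}-\sum_{j\ne i}h_{j,\nu})_+$ does not change the classes, and it makes the supports disjoint for each $\nu$.

Put $\kappa=\sum_ih_{i,\nu}$, let $\pi=x_i$ on $\{h_{i,\nu}>0\}$, and let $\pi$ be constant elsewhere. The corresponding operators satisfy
\[
[Ju]=\Big[\sum_iu(x_i)h_{i,\nu}\Big]=W_\omega\Big(\sum_iu(x_i)1_{A_i}\Big).
\]
For $u=u_k$ and $u=w_k$ with $k\le m$, the right side is arbitrarily close to $W_\omega u$ if the division is fine enough. Hence $\lim_\omega e_m(\nu)=0$.

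Since $\omega$ is arbitrary, $e_m(\nu)\to0$ for each $m$. Let $m(\nu)\to\infty$ so slowly that $e_{m(\nu)}(\nu)\to0$, and choose $(\pi_\nu,\kappa_\nu)$ within $1/\nu$ of this infimum. We obtain the second claim, and \eqref{eq:b1} for $u=w_k$. If $w_k=1$ on the support of $u$, then $\|J_\nu u\|\le\|u\|_\infty\|J_\nu w_k\|$. So \eqref{eq:b1} extends to all of $C_c(N)$.
\end{proof}

\subsection{Proofs of the Main Theorems}\label{sub:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (b). By polarization, $(J_\nu u,J_\nu v)\to(u,v)$ for $u,v\in C_c(N)$. Hence, for each $t$,
\[
(u^F_\nu(t),G(t))=(J_\nu u^F(t),J_\nu G(t))+o(1)\to(u^F(t),G(t)).
\]
Dominated convergence gives (a).

Assume (a). By Proposition \ref{prop:W} we may apply Lemma \ref{lem:lift} to the pairs $(f,f)$ and $(u^F(t),u_\nu^F(t))$, where $f$, $F$ and $t$ run through countable dense sets. The wave $u^F_\nu(t)$ depends continuously on $F\in L^2$ and on $t$, uniformly in $\nu$. Together with \eqref{eq:b1}, this extends \eqref{eq:b2} and \eqref{eq:b3} to all $f$, $F$ and $t$, and (b) follows. The waves are dense in $L^2(N)$, so \eqref{eq:b1} and \eqref{eq:b3} also give
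\begin{equation}\label{eq:JW}
[J_\nu u]=Wu\qquad\text{for all } u\in C_c(N)\text{ and all }\omega .
\end{equation}

Suppose finally that all the operators are Laplacians of closed manifolds. Fix $\omega$, and put $w=W1=[\kappa_\nu]$ and $w^s=[\min(\kappa_\nu,s)]$ for $s\in\{\frac12,1\}$. We have $e^{-L_\omega}w=w$. By Jensen's inequality, $w-w^s=[(\kappa_\nu-s)_+]$ satisfies
\[
e^{-L_\omega}(w-w^s)\ge w-w^s\ge0 .
\]
Since $e^{-L_\omega}$ is a contraction, the first inequality is an equality. Thus $W^*w^s$ is fixed by $e^{-L}$ and is a constant.

The element $w-[1_\cX]=W1_{N\setminus\cX}$ is nonnegative and orthogonal to $[1_\cX]$, so $\lim_\omega\int_\cX|\kappa_\nu-1|\,dV_g=0$. Pairing $W^*w^s$ with $1_\cX$ shows that the constant is $s$. Hence $(w^s,w)=s\|w\|^2$. For $s=1$ this gives $w^1=w$. It follows that $0\le w^{1/2}-\frac12w\le w$, and the case $s=\frac12$ gives $w^{1/2}=\frac12w$. These two identities say that
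\[
\lim\nolimits_\omega\|\min(\kappa_\nu,|1-\kappa_\nu|)\|=0 .
\]
As $\omega$ is arbitrary, we may replace $\kappa_\nu$ by the indicator function of $\{\kappa_\nu>\frac12\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectral}]
Suppose that the claim fails for some $\eps$. For $\delta=1/\nu$ let $Z_\nu$ be a counterexample, with eigenfunctions $\varphi_j^\nu$. The rule $W\varphi_j=[\varphi_j^\nu]$ defines an isometry. The eigenvalues converge, so the first relation in \eqref{eq:inter} holds. The eigenfunctions converge on $\cX$, so $W^*[f]=f$, and hence $Wf=[f]$, for $f\in L^2(\cX)$. Thus $W$ is an intertwiner, and Lemma \ref{lem:lift} gives
\[
\|\varphi_j^\nu-\kappa_\nu\cdot(\varphi_j\circ\pi_\nu)\|\to0\qquad\text{for every } j .
\]
The functions $\varphi_0^\nu$ are constants that tend to the nonzero constant $\varphi_0$. In particular the volumes of $Z_\nu$ converge, and the case $j=0$ shows that $\|\kappa_\nu-1\|\to0$. Since each $\varphi_j$ is bounded, we may replace $\kappa_\nu$ by $1$. Since $\varphi_j^\nu\to\varphi_j$ in $L^2(\cX)$, we may also redefine $\pi_\nu$ to be the identity on $\cX$. For large $\nu$ this contradicts the choice of $Z_\nu$.
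\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
Apply Proposition \ref{prop:W} and Lemma \ref{lem:positive} to the constant sequence $\tilde L=-\Delta_{\tilde g}$. The range of $W$ consists of classes of constant sequences. We thus obtain a positive isometry $W\colon L^2(N)\to L^2(\tilde N)$ that intertwines $L$ and $\tilde L$ and is the identity on $L^2(\cX)$.

The function $W1$ lies in the kernel of $\tilde L$, so it is constant. It is the sum of the disjoint functions $1_\cX$ and $W1_{N\setminus\cX}$, so $W1=1$. Hence $W$ maps indicator functions to indicator functions, and it is multiplicative and contractive on $L^\infty(N)$. For $u\in C^\infty(N)$, the function $\tilde LWu=WLu$ is bounded, so $Wu$ is continuous by the De Giorgi--Nash theorem. Thus $W$ restricts to a unital algebra homomorphism $C(N)\to C(\tilde N)$, and $Wu=u\circ\pi$ for a continuous map $\pi$. This map is the identity on $\cX$. It pushes $dV_{\tilde g}$ forward to $dV_g$, and in particular it is onto.

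The identity $2|du|_g^2=2uLu-L(u^2)$ and its weak form on $\tilde N$ give
\[
|d(u\circ\pi)|_{\tilde g}^2=|du|_g^2\circ\pi\quad\text{almost everywhere, for each } u\in C^\infty(N).
\]
So $\pi$ is Lipschitz with respect to any smooth Riemannian distance $d_0$ on $\tilde N$. The dimensions agree, so $\tilde g=\pi^*g$ almost everywhere. By the area formula,
\[
\int_N\#\pi^{-1}(y)\,dV_g(y)=\operatorname{vol}(\tilde N)=\operatorname{vol}(N).
\]
Hence almost every point of $N$ has exactly one preimage.

Waves on $\tilde N$ propagate with speed at most $C$ with respect to $d_0$, for some constant $C$. Let $x\in\tilde N$, $y\in N$, $r>d(\pi(x),y)$ and $U=B(y,\eta)$. The functions in $WL^2(U)$ vanish outside $\pi^{-1}(U)$. By Lemma \ref{lem:control} and the intertwining relation, the functions in $WL^2(U_r)$ are supported within distance $Cr$ of $\pi^{-1}(U)$. Take $u\in C_c(U_r)$ with $u(\pi(x))\ne0$, and then let $\eta\to0$ and $r\to d(\pi(x),y)$. We obtain
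\begin{equation}\label{eq:colip}
d_0(x,\pi^{-1}(y))\le C\,d(\pi(x),y).
\end{equation}
Therefore $\pi$ is an open map. If two points had the same image, disjoint neighborhoods of them would have images that share an open set. This is impossible, since almost every point has one preimage. So $\pi$ is injective, and \eqref{eq:colip} says that $\pi^{-1}$ is Lipschitz.
\end{proof}

\subsection{Failure for a Convex Observation Set}\label{sub:counter}

\begin{prop}\label{prop:counter}
Let $N=\R^n$ be Euclidean, $V=0$, $E=2$ and $\cX=\{x_1<0\}$. There is a positive medium with the same source-to-solution map as $N$ such that condition (b) of Theorem \ref{thm:main} fails for the corresponding constant sequence.
\end{prop}

\begin{proof}
For $s\ge0$ let $p_\pm$ solve $p_\pm'=1\pm1-p_\pm^2$ with $p_\pm(0)=1$. Then $p_-(s)=(1+s)^{-1}$, and $p_+$ increases to $\sqrt2$. The Darboux potentials $V_\pm=-2p_\pm'$ satisfy $|V_\pm|\le2$. Since $p_\pm''=-2p_\pm p_\pm'$, the functions
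\[
y_\pm(s)=e^{-\tau s}\,\frac{\tau+p_\pm(s)}{\tau+1}
\]
solve $-y''+V_\pm y+\tau^2y=0$. Moreover,
\begin{equation}\label{eq:match}
y_\pm(0)=1,\qquad \tfrac12\big(y_+'(0)+y_-'(0)\big)=-\tau .
\end{equation}

Attach to $\cX$ two copies of $\{x_1\ge0\}$ along $\{x_1=0\}$, each with half of Lebesgue measure. Give the copies the potentials $V_+(x_1)$ and $V_-(x_1)$. Let $\tilde L$ be the Schr\"odinger operator whose form domain consists of the $H^1$ functions with matching traces on the interface. This is a positive medium.

Write $x=(s,x')$. Define a bounded operator $W$ by $Wu=u$ on $\cX$ and, on the two copies,
\[
Wu(s,x')=u(s,x')+(p_\pm(s)-1)\int_s^\infty e^{s-\sigma}u(\sigma,x')\,d\sigma .
\]
This formula sends $e^{-\tau s}$ to $y_\pm$. Taking the Fourier transform in $x'$ and using \eqref{eq:match}, we get $WR(\tau)f=(\tilde L+\tau^2)^{-1}f$ for $f\in L^2(\cX)$ and $\tau>\sqrt2$. By uniqueness for the Laplace transform, $W$ sends waves to waves. In particular the two source-to-solution maps agree.

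If (b) held, then \eqref{eq:b1}, \eqref{eq:b3} and the density of waves would give $J_\nu u\to Wu$ for all $u\in C_c(\R^n)$. So $W$ would preserve nonnegative functions. But $p_-(s)<1$ for $s>0$, and hence $Wu$ takes negative values if $u\ge0$ is nonzero and supported in $\{s>1\}$.
\end{proof}

\end{document}
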